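# Sharp List Sizes for List Recovery of Linear Codes, over Small Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a rate $R$ and an input list size $\ell\ge2$. We show that the optimal output list size of a linear code at radius $1-R-\varepsilon$ is $\Theta(\ell^{R/\varepsilon})$ as $\varepsilon\to0$. Previously it was known only up to a constant factor in the exponent. Random linear codes, random Reed–Solomon codes and explicit folded Reed–Solomon codes all attain it.

Random linear codes come within any fixed factor $1+\delta$ of the optimal exponent already over fields of size $\ell^{O(1/\varepsilon)}$, the smallest possible order. Random Reed–Solomon codes do so over fields of size $n\cdot\ell^{O(\ell/\varepsilon^2)}$. We also disprove the Chen–Zhang conjecture on the list-recovery radius of folded Reed–Solomon codes.

## 1. Introduction

A code $C\subseteq\Sigma^n$ is *$(\rho,\ell,L)$-list-recoverable* if, for all $S_1,\dots,S_n\subseteq\Sigma$ of size at most $\ell$, at most $L$ codewords $c$ have $c_i\in S_i$ for at least $(1-\rho)n$ indices $i$.

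Throughout, $\ell\ge2$ is an integer, $R,\varepsilon>0$, and
$$\alpha=R+\varepsilon\le1,\qquad a=\frac{\alpha}{\varepsilon}=1+\frac R\varepsilon,\qquad u=\frac{\ell}{\alpha}\ge2 .$$
Note that $u^a\le\ell^{2/\varepsilon}$. Let $\mathcal L(C)$ be the least $L$ for which $C$ is $(1-R-\varepsilon,\ell,L)$-list-recoverable.

A *random linear code* has a uniformly random $n\times\lfloor Rn\rfloor$ generator matrix over $\mathbb F_q$. A *random Reed–Solomon (RS) code* has dimension $\lfloor Rn\rfloor$ and uniformly random distinct evaluation points.

### 1.1 Previous results

The table lists bounds for random linear codes.

| Source | Sufficient field size | List size $L$ |
|---|---|---|
| Zyablov–Pinsker [ZP] | $\ell^{O(1/\varepsilon)}$ | $q^{O(\ell/\varepsilon)}$ |
| Rudra–Wootters [RW] | $\ell^{O(1/\varepsilon)}$ | $q^{O(\log^2(\ell/\varepsilon))}$ |
| Li–Shagrithaya [LS] | $\ell^{O(1/\varepsilon)}$ | $(\ell/\varepsilon)^{O(\ell/\varepsilon)}$ |
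| Brakensiek–Chen–Dhar–Zhang [BCDZ] | $\ell^{O(L/\varepsilon)}$ | $u^{O(a)}$ |
| Goyal–Guruswami [GG] (see below) | $u^{O(a/\varepsilon)}$ | $u^{O(a)}$ |
| **This paper**, any $\gamma\le1/100$ | $u^{a/\gamma}$ | $u^{90}\,\ell^{(1+100\gamma)a}$ |
| **This paper** | $u^{100a^2}$ | $u^{91}\,\ell^{a}$ |

**List size.** The best upper bound is that of [BCDZ], which also covers random RS and folded RS codes; see [CCSZ, JM] for recent accounts. With constants optimized, their argument gives essentially $u^a=\alpha^{-a}\ell^a$. Every linear code needs list size at least $\ell^{\lfloor R/\varepsilon\rfloor}$ ([LS], building on [CZ]). The exponents match when there are no errors ($\alpha=1$). For fixed $R<1$, the gap is exponential in $1/\varepsilon$.

**Field size.** Open Question 3 of [BCDZ] asks for list size $u^{O(a)}$ over fields of size $\ell^{O(1/\varepsilon)}$. Goyal and Guruswami [GG] obtain $q=L^{O(1/\varepsilon)}$ for list decoding, and they also treat list recovery. I could not consult their full text, so the table records my understanding that their list-recovery result has the same form. The comparison of field sizes with [GG] rests on this reading.

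For random RS codes, the previous bound on $q/n$ is doubly exponential in $1/\varepsilon$ [LS, BCDZ]. Goyal, Guruswami, Sun and Wootters [GGSW] remark that they expect their methods to give $q/n=\exp(O(\ell^2\varepsilon^{-3}\log(\ell/\varepsilon)))$.

### 1.2 New results

**Theorem 1.** Let $0<\gamma\le1/100$ and $Q=u^{a/\gamma}$. The bound
$$\mathcal L(C)\le\min\left\{u^{90}\,\ell^{(1+100\gamma)a},\ u^{2a}\right\}$$
holds in each of the following cases.

- **(a)** $C$ is a random linear code over any field with $q\ge Q$, with probability $1-q^{-\Omega(n)}$.
- **(b)** $C$ is a random RS code over any field with $q\ge nQ^{5\ell/\varepsilon}$, with probability $1-2^{-\Omega(n)}$.
- **(c)** $C$ is an $s$-folded RS code of rate at most $R$, with $sn$ distinct evaluation points and $s\ge8a^2\ell/\varepsilon$. Here we may let $\gamma\to0$.

In (a) and (b), $n$ is sufficiently large. The threshold for $n$ and the implied constants do not depend on $q$.

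The next theorem applies closer to the $q$-ary capacity, which is at most $\alpha(1-\log_q\ell)$.

**Theorem 2.** Fix $q$, and suppose $0<\varepsilon'<\varepsilon-\alpha\log_q(e^{14}\ell/\alpha^4)$. Then a random linear code over $\mathbb F_q$ has $\mathcal L(C)\le u^{\alpha/\varepsilon'}$ with probability $1-q^{-\Omega(n)}$.

**Theorem 3.** Let $q\ge\ell$, and let $n$ be large in terms of $\ell,R,\varepsilon$. Every $\mathbb F_q$-linear code $C\subseteq(\mathbb F_q^s)^n$ of dimension at least $s(Rn-1)$ has $\mathcal L(C)\ge\ell^a/(20\alpha)$.

Taking $\gamma=1/(100a)$, all three families in Theorem 1 satisfy
$$\frac{1}{20\alpha}\,\ell^{1+R/\varepsilon}\ \le\ \mathcal L(C)\ \le\ \Big(\frac\ell\alpha\Big)^{91}\ell^{1+R/\varepsilon}.$$
For fixed $R$, the list size is therefore $\ell^{R/\varepsilon+O(1)}$. If $\ell$ is also fixed, it is determined up to a constant factor. For example, at $\ell=2$ and $R=1/2$ the upper bound drops from order $4^a$ to the true order $2^a$.

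With $\gamma$ constant, Theorem 1(a) answers the question of [BCDZ]. Its field size is optimal up to the constant in the exponent, because $q\ge u^a$ is necessary (Section 6).

Finally, Chen and Zhang [CZ, Conjecture 3.6] conjectured the following. Let $L+1=\ell^t$ for an integer $t\ge2$, and let $R\le(t-1)/t$. Then sufficiently long and sufficiently folded RS codes of rate $R$ are $(\rho,\ell,L)$-list-recoverable for every fixed
$$\rho<\frac{L+1-\ell}{L+1}\Big(1-\frac{tR}{t-1}\Big).$$
The zero-error case was proved in [BCDZ], and [CCSZ] lists the general case as open.

**Theorem 4.** The conjecture is false for $\ell=2$, $L=63$, $R=0.401$.

### 1.3 Methods and credit

The use of an entropic Brascamp–Lieb inequality for list recovery is due to [BCDZ]. We add two ideas.

1. **Removing the factor $\alpha^{-a}$ (Section 3).** This loss arises only if the list keeps shrinking as we require agreement on more coordinates. Such shrinking forces a certain subspace to shrink too, and its dimension has only a polynomial range. Coordinate pruning is familiar from [KRSW, Tamo]. Here we play it against the entropy inequality.

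2. **Proving the entropy inequality over small fields (Section 4).** As in the rank-sensitive counting of [GG], the union bound pays only for independent constraints. Naming a colliding pair of codewords costs $2\log L$. We instead sample pairs from a suitable distribution, at an amortized cost of $\log\ell+O(\log(2/\alpha))$ per constraint.

Theorem 1(b) uses one result of [GGSW], and Theorem 1(c) uses one result of [GK]. Both are stated below. The other proofs are self-contained.

## 2. Lists and tests

Logarithms are natural unless a base is shown. Let $\pi_1,\dots,\pi_n$ be linear maps on a finite-dimensional $\mathbb F_q$-space $V$. In applications they are the coordinates of an encoder. For a nonempty $B\subseteq V$, a point $x\in B$ and a subspace $W$, write
$$\operatorname{dir}B=\operatorname{span}(B-B),\qquad \dim B=\dim\operatorname{dir}B,\qquad B_W(x)=B\cap(x+W).$$

A *list* is a nonempty set $A\subseteq V$, together with sets $S_i$ of size at most $\ell$, such that each $x\in A$ has $\pi_ix\in S_i$ for at least $\alpha n$ indices $i$. For nonempty $B\subseteq A$, put
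$$B^i=\{x\in B:\pi_ix\in S_i\},\qquad h_i(B)=\frac1{|B|}\sum_{x\in B^i}\log|B_{\ker\pi_i}(x)|.$$
A *difference space* is a subspace spanned by a subset of $A-A$. For $b,\beta\ge1$, consider three conditions on a list.

- **(C1)** $\sum_ih_i(B)\le(1-1/b)\,\alpha n\log|B|$ for every nonempty $B\subseteq A$.
- **(C2)** $\dim A+1\le bu$.
- **(C3)** $\sum_i\dim K_i\le\beta\alpha n\dim U$ for all difference spaces $U,K_1,\dots,K_n$ with $K_i\le U\cap\ker\pi_i$.

**Proposition A.** (C1) implies $|A|\le u^b$. Together, (C1)–(C3) imply $|A|\le u^{83}\beta^{2b}\ell^b$.

A *test* is a pair $(U,P)$, where $U$ is a nonzero vector space and $P$ is a probability distribution on the subspaces of $U$. For $Q>1$, the *score* of a linear map $\pi$ is
$$\Phi_Q(\pi)=\sum_{K\le U\cap\ker\pi}P(K)\,Q^{\dim K}.$$
The maps $\pi_1,\dots,\pi_n$ *pass the test at level $(R',Q)$* if
$$\prod_{i=1}^n\Phi_Q(\pi_i)\le Q^{R'n\dim U}.$$

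**Proposition B.** For every nonempty $A\subseteq V$ there is a family $\mathcal T(A)$ of tests $(U,P)$ with $U\le\operatorname{dir}A$ that has the following properties. It depends only on $A,\ell,\alpha$, and its size is bounded by a function of $|A|$.

Suppose $R'>0$, $Q>1$ and $b\ge1$ satisfy
$$\frac{R'}\alpha+\log_Q\frac{e^{14}\ell}{\alpha^4}\le1-\frac1b. \tag{1}$$
If $A$ is a list for maps that pass all of $\mathcal T(A)$ at level $(R',Q)$, then (C1) and (C2) hold. If also $Q>u^{2b+1}$, then (C3) holds with
$$\beta=\frac{\log(eQ)}{\log(Q/u^{2b+1})}.$$

## 3. Proof of Proposition A

Let $B\subseteq A$ be nonempty and put $p_i=|B^i|/|B|$. Then $m:=\sum_ip_i\ge\alpha n$. Choose $(x,i)$ uniformly among the pairs with $x\in B^i$, so that $i$ has probability $p_i/m$. Set
$$y=|B|/|B_{\ker\pi_i}(x)|.$$

By (C1), $\mathbb E\log|B_{\ker\pi_i}(x)|=\frac1m\sum_ih_i(B)\le(1-1/b)\log|B|$. Also, $B^i$ is a union of at most $\ell$ fibers of $\pi_i$. Hence
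$$\log|B|\le b\,\mathbb E\log y,\qquad \mathbb E[y\mid i]\le\frac{\ell}{p_i},\qquad \mathbb Ey\le\frac{\ell n}m\le u. \tag{2}$$
Jensen's inequality gives $|B|\le u^b$. This proves the first assertion, essentially as in [BCDZ].

Define the *excess* $G(B)=\log|B|-b\log\ell$. By (2) and Jensen's inequality,
$$G(B)\le b\,\mathbb E\log\frac1{p_i}\le2b\log\mathbb E\,p_i^{-1/2}\le2b\log\Big(\frac1{\alpha n}\sum_i\sqrt{p_i}\Big). \tag{3}$$

**Step 1: large sets have large dimension.** We claim that every nonempty $B\subseteq A$ satisfies
$$|B|\le\ell^{b/4}u^{6\dim B}. \tag{4}$$

Take a counterexample $B$ of least dimension, and put $M=u^6>e$. A fiber $B_{\ker\pi_i}(x)$ that is not all of $B$ has smaller dimension than $B$, so it satisfies (4). Thus $y=1$ or $y>M$. In both cases $\log y\le y(\log M)/M$. By (2), and since $u\ge2$,
$$\log|B|\le b\,\frac{6\log u}{u^5}\le b\,\frac{6\log2}{32}\le\frac b4\log\ell .$$
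This contradicts the choice of $B$.

**Step 2: an extremal sequence of coordinates.** We may assume $G(A)>16\log u$, since otherwise we are done. For a finite sequence $I$ of coordinates, with repetitions allowed, define
$$A_I=\{x\in A:\pi_ix\in S_i\text{ for all }i\in I\},$$
$$K_I=\operatorname{span}\{x-x':x,x'\in A_I,\ \pi_ix=\pi_ix'\text{ for all }i\in I\},$$
and $d_I=\dim K_I$. Write $Ii$ for $I$ followed by $i$. Since $K_{Ii}\le K_I\cap\ker\pi_i$, condition (C3) gives
$$\sum_id_{Ii}\le\beta\alpha n\,d_I. \tag{5}$$

Call $I$ *large* if $|A_I|\ge\ell^{|I|+b/2}$. The empty sequence is large, and there are finitely many large sequences.

If $I$ is large, then at least $\ell^{b/2}$ points of $A_I$ take the same values on all coordinates of $I$. Applying (4) to these points gives
$$d_I\ge\frac{b\log\ell}{24\log u}\ge\frac b{24u}.$$
By (C2), $d_\emptyset\le bu$. Therefore $d_\emptyset/d_I\le24u^2\le u^7$.

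Put $c=56(\log u)/b$, and choose a large sequence $I$ that maximizes
$$\Psi(I)=\log|A_I|-2\log d_I-c|I|.$$
The inequality $\Psi(I)\ge\Psi(\emptyset)$ gives $\log(|A|/|A_I|)+c|I|\le14\log u$. Both terms on the left are nonnegative, so
$$|I|\le b/4,\qquad G(A_I)\ge G(A)-14\log u>2\log u. \tag{6}$$

**Step 3: bounding the excess.** We apply (3) to $B=A_I$, for which $p_i=|A_{Ii}|/|A_I|$.

- If $Ii$ is large, then $\Psi(Ii)\le\Psi(I)$ gives $\sqrt{p_i}\le e^{c/2}d_{Ii}/d_I$.
- If $Ii$ is not large, then (6) gives $p_i\le\ell^{3b/4+1}/(u^2\ell^b)$. Hence $\sqrt{p_i}\le\alpha\,2^{-b/8}$.

Together with (5), these give
$$\frac1{\alpha n}\sum_i\sqrt{p_i}\le e^{c/2}\beta+2^{-b/8}\le e^{c/2}\beta\exp(2^{-b/8}).$$
Since $2b\,2^{-b/8}\le16/(e\log2)<13\log2$, inequality (3) yields
$$G(A_I)\le bc+2b\log\beta+2b\,2^{-b/8}\le69\log u+2b\log\beta .$$
By (6), $G(A)\le83\log u+2b\log\beta$. ∎

## 4. Proof of Proposition B

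Put $\omega=\alpha/2$, so that $1-\omega\ge e^{-\alpha}$. Drawing *a geometric number of samples* means drawing $v\ge0$ independent samples, where $v$ has probability $(1-\omega)\omega^v$. Note that (1) implies $R'<\alpha$ and $Q>e^{14}\ell/\alpha^4$.

### 4.1 The tests for (C1)

Condition (C1) is trivial for singletons. Fix $B\subseteq A$ with $|B|\ge2$. Let $X$ be uniform on $B$, and put $\lambda=\log|B|$. For a subspace $W$, let
$$f(W)=H(X\mid X+W)=\mathbb E\log|B_W(X)|,$$
where $X+W$ denotes the random coset containing $X$.

We build a flag $0=U_0<U_1<\dots<U_t=\operatorname{dir}B$ by the greedy Harder–Narasimhan construction. Given $U_{j-1}\ne\operatorname{dir}B$, choose a strictly larger $U_j\le\operatorname{dir}B$ that maximizes the slope
$$\theta_j=\frac{f(U_j)-f(U_{j-1})}{\dim(U_j/U_{j-1})}.$$

The slopes are positive, because $f(U_{j-1})<\lambda=f(\operatorname{dir}B)$. They are nonincreasing, since otherwise $U_{j+1}$ would have been a better choice than $U_j$. By construction,
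$$f(W)-f(U_{j-1})\le\theta_j\dim(W/U_{j-1})\qquad\text{whenever }U_{j-1}\le W\le U_j. \tag{7}$$

Define
$$\iota_j(x)=\log\frac{|B_{U_j}(x)|}{|B_{U_{j-1}}(x)|},\qquad H_j=\mathbb E\,\iota_j(X)=\theta_j\dim(U_j/U_{j-1}).$$
Then $\sum_jH_j=\lambda$, and in particular $\sum_j\theta_j\le\lambda$.

Let $\nu_j$ be the following distribution on $U_j$. Pick $x\in B$ with probability $\iota_j(x)/(|B|H_j)$, pick $x'$ uniformly from $B_{U_j}(x)$, and output $x-x'$.

For each $J\le t$, we put a test $(U_J,P_J)$ into $\mathcal T(A)$. To sample from $P_J$, draw a geometric number of samples from $\nu_j$, independently for each $j\le J$, and take the span of all of them.

### 4.2 The key lemma

Fix a coordinate $i$, and write $\pi=\pi_i$, $S=S_i$, $Z=\ker\pi$. The lemma says that if a sample is unlikely to reveal a new element of $Z$, then the elements already found account for nearly all of $h_i(B)$.

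**Lemma 5.** Let $0<\delta\le1$. Suppose that for each $j$, a subspace $W_j$ satisfies $U_{j-1}\le W_j\le U_j$ and $\nu_j(Z\setminus W_j)\le\delta^3/\ell$. Then
$$h_i(B)\le\sum_j\theta_j\dim(W_j/U_{j-1})+4\delta\lambda .$$

*Proof.* Telescoping gives $\log|B_Z(x)|=\sum_j(\kappa_j(x)+\kappa_j'(x))$, where
$$\kappa_j(x)=\log\frac{|B_{Z\cap U_j}(x)|}{|B_{Z\cap W_j}(x)|}\ge0,\qquad \kappa'_j(x)=\log\frac{|B_{Z\cap W_j}(x)|}{|B_{Z\cap U_{j-1}}(x)|}\ge0 .$$
Conditioning does not increase entropy, so by (7),
$$\mathbb E\kappa'_j(X)=H(X+U_{j-1}\mid X+W_j,\pi X)\le f(W_j)-f(U_{j-1})\le\theta_j\dim(W_j/U_{j-1}).$$
It remains to show that $\mathbb E\big[\mathbf 1_{\pi X\in S}\sum_j\kappa_j(X)\big]\le4\delta\lambda$.

*Rare points.* Let $w_j(x)=|B_{Z\cap U_j}(x)|/|B_{U_j}(x)|$. This is the density of the value $\pi x$ in the cell $B_{U_j}(x)$. Call $x$ *rare* if $\pi x\in S$ and $w_j(x)<\delta/\ell$ for some $j$.

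We use the standard maximal-inequality argument. Any two cells are nested or disjoint. So, for a fixed value in $S$, the maximal cells in which that value has density below $\delta/\ell$ are disjoint. Hence at most $\delta|B|/\ell$ rare points take that value, and at most $\delta|B|$ points are rare. Since $\sum_j\kappa_j\le\lambda$ pointwise, the rare points contribute at most $\delta\lambda$.

*The other points.* Fix $j$, drop it from the notation $\kappa_j,\iota_j,w_j$, and let $\Omega=\{x:w(x)\ge\delta/\ell\}$. Since $\sum_jH_j=\lambda$, it suffices to prove
$$\mathbb E[\mathbf 1_\Omega\,\kappa]\le3\delta H_j. \tag{8}$$

Let $g(x)=1-e^{-\kappa(x)}$. This is the fraction of $x'\in B_{Z\cap U_j}(x)$ with $x-x'\notin W_j$. By the definition of $\nu_j$, we have $\nu_j(Z\setminus W_j)=\mathbb E[\iota wg]/H_j$. Therefore
$$\mathbb E[\mathbf 1_\Omega\,\iota g]\le\delta^2H_j. \tag{9}$$

Let $X'$ be uniform in $B_{Z\cap U_j}(X)$. The pair $(X,X')$ is exchangeable, and $X\in\Omega$ exactly when $X'\in\Omega$. If $X-X'\notin W_j$, the two points lie in different $U_{j-1}$-cosets within one $U_j$-coset. Then $e^{-\iota(X)}+e^{-\iota(X')}\le1$, so $\iota(X)+\iota(X')\ge\log4>1$. Consequently
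$$\mathbb E[\mathbf 1_\Omega\,g]\le2\,\mathbb E[\mathbf 1_\Omega\,\iota g]\le2\delta^2H_j. \tag{10}$$

Put $Y=X+U_{j-1}$, $Y'=X+U_j$ and $T=\pi X$, and let $p$ denote their joint law. Define
$$z=\frac{p(Y\mid Y')}{p(Y\mid Y',T)}.$$
We have $\iota=-\log p(Y\mid Y')$ and $\kappa\le-\log p(Y\mid Y',T)$. Thus $\kappa\le\iota+\log z$ and $g\le1-p(Y\mid Y',T)$. It follows that
$$\begin{aligned}\mathbb E[gz]&\le\sum_{y',\tau}p(y',\tau)\sum_yp(y\mid y')\big(1-p(y\mid y',\tau)\big)\\&=\sum_{y'}p(y')\sum_yp(y\mid y')\big(1-p(y\mid y')\big)=\mathbb E[1-e^{-\iota}]\le H_j.\end{aligned} \tag{11}$$

Finally, the inequalities $(1+\kappa)e^{-\kappa}\le1$ and $1+\log(\delta z)\le\delta z$ give
$$\kappa\le g(1+\kappa)\le g\big(\iota+\log(1/\delta)+\delta z\big).$$
By (9)–(11),
$$\mathbb E[\mathbf 1_\Omega\,\kappa]\le\big(\delta^2+2\delta^2\log(1/\delta)+\delta\big)H_j\le3\delta H_j .$$
This proves (8). ∎

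### 4.3 Proof of (C1)

Keep the coordinate $i$ fixed. For $0\le v\le\dim(U_j/U_{j-1})$, let
$$\rho_{j,v}=\min\{\nu_j(Z\setminus W):U_{j-1}\le W\le U_j,\ \dim(W/U_{j-1})=v\}.$$
This sequence is nonincreasing in $v$, and its last term is $0$.

Consider the event that exactly $v_j$ samples are drawn from $\nu_j$, and that they all lie in $Z$ and are linearly independent modulo $U_{j-1}$. Revealing the samples one at a time shows that its probability is at least
$$e^{-\alpha}\prod_{v<v_j}\omega\rho_{j,v}.$$
If this event occurs for every $j\le J$, then the samples span a subspace of $Z$ of dimension $\sum_{j\le J}v_j$.

Choose $v_j$ to be the number of $v$ with $Q\omega\rho_{j,v}>1$. Writing $\Phi^J$ for the score in the test $(U_J,P_J)$, we obtain
$$\log\Phi^J(\pi)\ge\sum_{j\le J}(\Gamma_j-\alpha),\qquad\text{where }\ \Gamma_j=\sum_v\log\max\{1,Q\omega\rho_{j,v}\}. \tag{12}$$

For $\sigma>0$, let $r_j(\sigma)=\#\{v:\rho_{j,v}>\sigma\}$. Then
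$$\Gamma_j=\int_{1/(Q\omega)}^\infty r_j(\sigma)\,\frac{d\sigma}\sigma .$$
Since $\rho_{j,r_j(\sigma)}\le\sigma$, there is a subspace $W_j$ with $\dim(W_j/U_{j-1})=r_j(\sigma)$ and $\nu_j(Z\setminus W_j)\le\sigma$. So for $\sigma\le1/\ell$, Lemma 5 gives
$$\sum_j\theta_jr_j(\sigma)\ge h_i(B)-4(\ell\sigma)^{1/3}\lambda .$$
Integrating against $d\sigma/\sigma$ over the nonempty interval $[1/(Q\omega),\,\alpha^3/\ell]$ gives
$$\sum_j\theta_j\Gamma_j\ge h_i(B)\log\frac{Q\alpha^4}{2\ell}-12\alpha\lambda. \tag{13}$$

Put $\theta_{t+1}=0$. Multiply (12) by $\theta_J-\theta_{J+1}\ge0$ and sum over $J$. By (13) and $\sum_j\theta_j\le\lambda$,
$$\sum_J(\theta_J-\theta_{J+1})\log\Phi^J(\pi_i)\ge h_i(B)\log\frac{Q\alpha^4}{2\ell}-13\alpha\lambda .$$

Now sum over $i$. The tests are passed, and $\sum_J(\theta_J-\theta_{J+1})\dim U_J=\lambda$. So the left side sums to at most $R'n\lambda\log Q$. With $\chi=\log_Q(2\ell/\alpha^4)\in(0,1)$, this says
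$$(1-\chi)\sum_ih_i(B)\le\Big(\frac{R'}\alpha+\frac{13}{\log Q}\Big)\alpha n\lambda .$$
By (1), the bracket is at most $1-1/b-\chi\le(1-1/b)(1-\chi)$. This proves (C1).

### 4.4 Proof of (C2)

This is the Zyablov–Pinsker argument, written as a test. Let $d=\dim A$. The case $d=0$ is trivial. Otherwise, fix an affinely independent $B\subseteq A$ of size $d+1$, and add the following test on $\operatorname{dir}A$.

Label the points of $B$ independently, using $0$ with probability $1-\omega$ and each of $1,\dots,\ell$ with probability $\omega/\ell=1/(2u)$. Output the span of the differences between points that have the same nonzero label.

For coordinate $i$, label the points of $B^i$ according to their values in $S_i$, and label the others $0$. This labelling produces a subspace of $\ker\pi_i$ of dimension at least $|B^i|-\ell$. Hence
$$\Phi_Q(\pi_i)\ge e^{-\alpha(d+1)}(2u)^{-|B^i|}Q^{|B^i|-\ell}.$$
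We have $Q\ge2u$ and $\sum_i|B^i|\ge\alpha n(d+1)$. Passing the test therefore gives
$$\alpha(d+1)\big(1-\log_Q(2eu)\big)-\ell\le R'd.$$
Since $2eu\le e^{14}\ell/\alpha^4$, inequality (1) yields $\alpha(d+1)/b\le\ell$, which is (C2).

### 4.5 Proof of (C3)

For each nonzero difference space $U$, add the test that outputs the span of a geometric number of uniform samples from $(A-A)\cap U$.

By (C1) and Proposition A, $|A|\le u^b$. Also $\omega\ge1/u$. A difference space $K_i\le U\cap\ker\pi_i$ has a basis in $(A-A)\cap U$, so
$$\Phi_Q(\pi_i)\ge e^{-\alpha}\big(\omega Q/|A|^2\big)^{\dim K_i}\ge e^{-\alpha}\big(Q/u^{2b+1}\big)^{\dim K_i}.$$
Passing the test gives
$$\log(Q/u^{2b+1})\sum_i\dim K_i\le R'n\dim U\log Q+\alpha n\le\alpha n\dim U\log(eQ),$$
which is (C3).

In total we used at most $|A|2^{|A|}+1+2^{|A|^2}$ tests. None depends on the maps $\pi_i$ or the sets $S_i$. ∎

## 5. Proofs of Theorems 1 and 2

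### 5.1 Reduction to small lists

Let $R'=R+\eta$ with $\eta>0$, and suppose (1) holds. Put $N=\lfloor u^b\rfloor+1$ and $D=\lfloor bu\rfloor$. Let $\mathcal T$ be the union of the families $\mathcal T(A)$ over all nonempty $A\subseteq\mathbb F_q^N$ with $|A|\le N$ and $\dim A\le D$. Then $|\mathcal T|\le c_Nq^{N^2}$, where $c_N$ depends only on $N$.

Call an encoder $(\pi_1,\dots,\pi_n)$ on $\mathbb F_q^k$ *good* if, for every $(U,P)\in\mathcal T$ and every injective linear map $\phi:U\to\mathbb F_q^k$, the maps $\pi_i\phi$ pass $(U,P)$ at level $(R',Q)$.

**Lemma 6.** For a good encoder, the conclusions of Proposition B hold for every list.

*Proof.* Suppose first that the list has size at most $N$ and dimension at most $D$. Identify its span with a subspace of $\mathbb F_q^N$ and apply Proposition B. By Proposition A and (C2), the list in fact has size at most $N-1$ and dimension at most $D-1$.

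Adding a point raises each quantity by at most one. By induction on size, every list has size at most $N$ and dimension at most $D$. ∎

For Theorem 1, take
$$\eta=\frac\varepsilon{4a},\qquad Q=u^{a/\gamma},\qquad \frac1b=\frac1a\Big(1-22\gamma-\frac1{4a}\Big).$$
We have $R'/\alpha=1-1/a+1/(4a^2)$ and $e^{14}\ell/\alpha^4\le e^{14}u^4/8\le u^{22}$. So (1) holds.

Since $22\gamma+1/(4a)\le1/2$, we get
$$b\le2a,\qquad b\le(1+44\gamma)a+\tfrac12,\qquad D\le2au=2\ell/\varepsilon .$$
Moreover, $(2b+1)\log u\le5\gamma\log Q$ and $1\le2\gamma\log Q$. Hence $Q>u^{2b+1}$ and
$$\beta\le\frac{1+2\gamma}{1-5\gamma}\le e^{8\gamma},\qquad \beta^{2b}\le e^{32\gamma a}\le\ell^{47\gamma a}.$$

By Lemma 6 and Proposition A, every list of a good encoder has size at most
$$\min\{u^{2a},\ u^{84}\ell^{(1+91\gamma)a}\}.$$
It remains to show that the three kinds of encoder are good.

### 5.2 Random linear codes

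Fix a test $(U,P)$ with $\dim U=d$, and an injective $\phi$. The maps $\pi_i\phi$ are independent uniform linear functionals on $U$. Each vanishes on a given subspace $K$ with probability $q^{-\dim K}$, so $\mathbb E\,\Phi_q(\pi_i\phi)=1$.

By Markov's inequality, $\prod_i\Phi_q(\pi_i\phi)>q^{R'nd}$ with probability at most $q^{-R'nd}$. There are at most $q^{Rnd}$ choices of $\phi$. So the encoder is good at level $(R',q)$, except with probability at most $c_Nq^{N^2-\eta n}$.

If $Q=q^\tau$ with $0<\tau\le1$, Jensen's inequality gives $\Phi_Q\le(\Phi_q)^\tau$. Thus passing at level $(R',q)$ implies passing at level $(R',Q)$. This proves Theorem 1(a).

For Theorem 2, take instead
$$Q=q,\qquad b=\alpha/\varepsilon',\qquad \eta=\varepsilon-\varepsilon'-\alpha\log_q(e^{14}\ell/\alpha^4).$$
Then (1) holds with equality, and every list of a good encoder has size at most $u^b$. ∎

### 5.3 Random Reed–Solomon codes

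We use the following case of [GGSW, Theorem 1.2(1)], which sharpens a theorem of Levi, Mosheiff and Shagrithaya [LMS].

**Fact 7.** Let $K_1,\dots,K_n\le\mathbb F_q^d$ and $\xi\in(0,1]$ satisfy
$$\sum_i\dim K_i\ge(k+\xi n)d,\qquad \xi n\ge2d,\qquad q>\max\{n,d(k-1)\}.$$
For a random RS code of dimension $k$, the probability that some injective linear map $\phi:\mathbb F_q^d\to\mathbb F_q^k$ has $\pi_i\phi(K_i)=0$ for all $i$ is at most
$$d\Big(\frac{2edk}{\xi(q-n)}\Big)^{\xi n/2}.$$

In the notation of [GGSW], this is the single profile $V_i=K_i^\perp$ with row span $\mathbb F_q^d$. Taking $W=0$ in their definition shows that its threshold rate is at least $\sum_i\dim K_i/(nd)$. Call $(K_i)$ *realized* if such a $\phi$ exists.

Put
$$\zeta=\frac{4eDn\,Q^{2D}}{\eta(q-n)}.$$
We have $8eD/\eta\le87a^3u^2\le Q-1$ and $q\ge nQ^{2D+1}$. So $\zeta\le1/2$.

Fix a test with $\dim U=d\le D$. For every injective $\phi$,
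$$\prod_i\Phi_Q(\pi_i\phi)\le\sum_{(K_i)\text{ realized}}Q^{\sum_i\dim K_i}\prod_iP(K_i).$$
In each term, write $\sum_i\dim K_i=(R+\xi)nd$. The terms with $\xi\le\eta/2$ total at most $Q^{(R+\eta/2)nd}$.

For large $n$, Fact 7 shows that a tuple with $\xi>\eta/2$ is realized with probability at most
$$D(\zeta Q^{-2D})^{\xi n/2}\le D\,Q^{-\xi nd}\zeta^{\eta n/4}.$$
So the terms with $\xi>\eta/2$ have expected total at most $DQ^{Rnd}\zeta^{\eta n/4}$. By Markov's inequality, they total at most $Q^{Rnd}$, except with probability $D\zeta^{\eta n/4}$. In that case the whole sum is at most $2Q^{(R+\eta/2)nd}\le Q^{R'nd}$, and every $\phi$ passes.

Since $q=O(n/\zeta)$, a union bound over $\mathcal T$ gives failure probability at most
$$n^{O(1)}\zeta^{\eta n/4-N^2}=2^{-\Omega(n)}.$$
This proves Theorem 1(b). ∎

### 5.4 Folded Reed–Solomon codes

An $s$-folded RS code encodes a polynomial $F$ of degree less than $k$ by
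$$\pi_iF=\big(F(x_i),F(\mu x_i),\dots,F(\mu^{s-1}x_i)\big).$$
Here $\mu$ generates $\mathbb F_q^\times$, and the $sn$ evaluation points are distinct. The rate is $k/(sn)$.

**Fact 8** (Guruswami–Kopparty [GK]). Every space $U$ of such polynomials with $1\le\dim U=d\le s$ satisfies
$$\sum_i\dim(U\cap\ker\pi_i)\le\frac{d(k-1)}{s-d+1}.$$

We have $s\ge4a^2D\ge D(1+R/\eta)$. So for $d\le D$, the right side is at most $R'nd$. For every test, $\Phi_Q(\pi)\le Q^{\dim(U\cap\ker\pi)}$. The encoder is therefore good for every $Q$, which proves Theorem 1(c). ∎

The same proof applies to any subspace-design code satisfying $\sum_i\dim(U\cap\ker\pi_i)\le(R+\varepsilon/(4a))\,n\dim U$ for all $U$ of dimension at most $2\ell/\varepsilon$.

## 6. Lower bounds

We refine the product construction of [CZ, LS], and place several copies of it on disjoint sets of coordinates.

**Proof of Theorem 3.** Choose $a'\in[1,a)$ with $\ell^{a'}\ge0.9\,\ell^a$. Put
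$$m=\lceil\alpha n\rceil,\qquad m_0=\lfloor m/a'\rfloor,\qquad t=\lfloor a'\rfloor-1,\qquad \varphi=a'-t\in[1,2),\qquad j=\lfloor\log_2\ell\rfloor.$$

Take $\lfloor n/m\rfloor\ge0.49/\alpha$ disjoint sets of $m$ coordinates. In each such set $T$, choose two kinds of blocks of size $m_0$.

- Choose $t$ disjoint blocks of the first kind.
- At least $\varphi m_0$ coordinates of $T$ remain. List them cyclically $j$ times, and cut off $\lfloor j\varphi\rfloor$ consecutive blocks of the second kind. Each coordinate lies in at most $j$ of these.

For a block $E\subseteq T$, the codewords vanishing on $T\setminus E$ form a space of dimension at least
$$s(Rn-1)-s(m-m_0)\ge s(m_0-\varepsilon n-2).$$
This tends to infinity with $n$, because $a'<a$. The number of blocks is bounded. So we can greedily choose one such codeword $w_E$ for each block, and one further codeword $z_T$ for each $T$, with all these codewords linearly independent.

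For each $T$, consider the codewords
$$z_T+\sum_{E\text{ a block of }T}c_Ew_E.$$
For blocks of the first kind, $c_E$ ranges over a fixed set of $\ell$ field elements. For blocks of the second kind, $c_E\in\{0,1\}$.

At each coordinate of $T$, these codewords take at most $\max\{\ell,2^j\}=\ell$ values. Use these values as the input lists on $T$. All the codewords are distinct, and each has at least $m$ agreements. For each $T$, their number is
$$\ell^t\,2^{\lfloor j\varphi\rfloor}\ge\tfrac12\ell^t(\ell/2)^\varphi\ge\ell^{a'}/8.$$
The total is at least $(0.49/\alpha)(0.9\,\ell^a/8)\ge\ell^a/(20\alpha)$. ∎

**Proof of Theorem 4.** Take any $s$-folded RS code of rate $0.401$ whose length $n$ is a large multiple of $1000$. Split the coordinates into two halves, and split each half into five blocks of size $n/10$.

For a block $E$ in a half $T$, the codewords vanishing on $T\setminus E$ form a space of dimension at least $0.001\,sn$. As above, choose ten such codewords $w_E$ and two codewords $z_T$, all linearly independent.

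For each half $T$, the $32$ codewords $z_T+\sum_{E\subseteq T}c_Ew_E$ with $c_E\in\{0,1\}$ take at most two values at each coordinate of $T$. So $64$ distinct codewords agree with input lists of size $2$ on at least half of the coordinates. The code is therefore not $(1/2,2,63)$-list-recoverable.

The conjectured radius, with $t=6$, is
$$\frac{62}{64}\Big(1-\frac65\cdot0.401\Big)>0.502>\frac12 .$$
This contradicts the conjecture. ∎

**Necessity of $q\ge u^a$.** This is the standard capacity argument. Fix $\ell\le q<u^a$ and any $q$-ary code of rate $R$. Choose the $S_i$ independently and uniformly among sets of size $\ell$. By the usual binomial estimate, each codeword has at least $\alpha n$ agreements with probability at least $\min\{1,u/q\}^{\alpha n}e^{-o(n)}$. Since $q^\varepsilon<u^\alpha$, the expected number of such codewords is exponential in $n$.

## 7. Remaining questions

The constants have not been optimized. For large $\ell$ or small $\alpha$, the upper and lower bounds can still differ by a polynomial in $\ell/\alpha$. It is open whether list size $O(\ell^a/\alpha)$ is attainable with an absolute constant. Theorem 4 also reopens the question of the exact tradeoff between rate and radius for fixed $\ell$ and $L$.
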